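# Heavy quark diffusion coefficient out of equilibrium: sharp bounds on magnitude and anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive bounds on the heavy quark momentum diffusion coefficient $\kappa$ in effective kinetic theory that do not depend on the history of the plasma. For every oblate gluon distribution, at any coupling and occupancy, the longitudinal and transverse coefficients obey $\kappa_z<2\kappa_T$, and the constant is optimal. Every axially symmetric distribution obeys $\kappa_z\le2\kappa_T+\alpha_sC_Hm_D^2T_*$. At weak coupling, and under stated conditions, $\kappa$ is at least $\pi\sqrt{2/27}\approx0.855$ times the thermal value at the same screening mass, and at most $27/(2\pi^2)\approx1.37$ times the thermal value at the same infrared temperature. Both constants are optimal. For matching at the same energy density we find the exact attainable region, and show that the 30% agreement seen in simulations is not uniform in the coupling. We also show that the ordering of $\kappa_T$ and $\kappa_z$ depends on screening as well as on occupancy, and compute the inversion thresholds in two limits.

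## 1 Introduction

What is known about heavy quark diffusion between the glasma and the hydrodynamic stage comes mostly from simulations. Boguslavski, Kurkela, Lappi, Lindenbauer and Peuron [1,2,3] followed $\kappa$ through bottom-up thermalization [4] in effective kinetic theory [5], for two initial conditions and 't Hooft couplings between 0.5 and 10. They found $\kappa$ within about 30% of the thermal value at equal energy density. It was much larger than the thermal value at equal screening mass, and much smaller than that at equal infrared temperature. They also found $\kappa_T>\kappa_z$ at early times and $\kappa_T<\kappa_z$ later, with differences of at most about a factor of two. Ref. [2] interprets these trends with parametric estimates. Later work extrapolated $\kappa_T/\kappa_z$ to zero coupling [6] and included light quarks and moving heavy quarks [7].

Earlier, Romatschke [8] obtained longitudinal-to-transverse ratios far above two for squeezed thermal distributions at leading logarithm. That calculation combines an anisotropic retarded propagator with the equilibrium factor $2T/\omega$, so it is not an instance of the kinetic formula used in [1] and here. To our knowledge, neither the magnitude nor the anisotropy has been bounded for general distributions.

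This paper addresses two questions. How far can $\kappa$ be from its thermal value under each of the three matchings? How anisotropic can the diffusion be, and what decides which direction dominates?

## 2 Method: angular decomposition of the diffusion coefficient

The setting is that of [1]: a static heavy quark in a gluon plasma with isotropic Debye screening. A gluon scatters from $k\mathbf n$ to $k\mathbf n'$ through an angle $\gamma$, with a squared matrix element proportional to $(1+\cos^2\gamma)/(q^2+m_D^2)^2$ [9]. Let $\mathbf e$ be the unit vector along $\mathbf n-\mathbf n'$. Put $t=\sin^2(\gamma/2)$, so that $q^2=4k^2t$, and $b=m_D^2/4k^2$. The formula of [1,9] becomes

$$
\kappa_{ij}=3\mathcal C\int_0^\infty dk\,k^2\int_0^1dt\,w_b(t)\,\big\langle e_ie_j\,f(k\mathbf n)\,[1+f(k\mathbf n')]\big\rangle_\gamma ,\tag{1}
$$

$$
w_b(t)=\frac{t(1-2t+2t^2)}{(t+b)^2},\qquad \mathcal C=\frac{\lambda^2C_H}{12\pi^3N_c}.
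$$

Here $\lambda=g^2N_c$, $C_H=(N_c^2-1)/2N_c$, and $\langle\cdot\rangle_\gamma$ is the uniform average over pairs of directions at angle $\gamma$. We write $\kappa_z=\kappa_{zz}$, $\kappa_T=(\kappa_{xx}+\kappa_{yy})/2$ and $3\kappa=2\kappa_T+\kappa_z$.

We need $W(b)=\int_0^1w_b\,dt$ and the mean $\bar t(b)$ of $t$ with weight $w_b$. With $L=\ln(1+1/b)$,

$$
\begin{aligned}
W&=(1+4b+6b^2)L-1-6b-\frac1{1+b},\\
W\bar t&=\frac23+2b+8b^2+\frac b{1+b}-2b(1+3b+4b^2)L .
\end{aligned}\tag{2}
$$

From the definitions, $W\le L$ and $W\bar t\le2/3$. For $b\le1$ one has $W=\ln(1/b)+O(1)$.

An overbar on a function of momentum denotes its average over directions. Define the moments

$$
J=\int dk\,k\bar f,\qquad E=\int dk\,k^3\bar f,\qquad I=\int dk\,k^2\,\overline{f(1+f)},
$$

which we assume finite. The screening mass is $m_D^2=2\lambda J/\pi^2$. The temperatures matched to $m_D$, to the energy density and to the infrared modes are [2]

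$$
T_m^2=\frac{6J}{\pi^2},\qquad T_\varepsilon^4=\frac{15E}{\pi^4},\qquad T_*=\frac I{2J}.
$$

For the Bose–Einstein distribution, (1) gives

$$
\kappa_{\rm eq}(T)=\frac{\pi^2}3\,\mathcal C\,T^3\,[\ell+O(1)],\qquad \ell=\ln(1/\lambda),\tag{3}
$$

where the bracket depends only on $\lambda$.

We call $f$ **oblate** if it depends only on $k$ and $|n_z|$ and does not increase with $|n_z|$ at fixed $k$. Examples are the squeezed distributions $f_{\rm iso}\big(\sqrt{k^2+\xi k_z^2}\big)$ with $\xi\ge0$ and decreasing $f_{\rm iso}$ [10], and their positive superpositions. These include the initial conditions of [1,2], and the subsequent evolution of those data in Bjorken flow under free streaming or in the relaxation time approximation [11].

The difficulty in (1) is the Bose term $ff'$, which couples two directions. The following lemma controls it separately at each scattering angle.

**Lemma.** *Let $F,G\ge0$ be even functions that do not increase with $|z|$, and write $FG=F(n_z)G(n_z')$. For every $\gamma$,*

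$$
\text{(a)}\quad\langle e_z^2\,FG\rangle_\gamma\le\tfrac12\langle FG\rangle_\gamma,\qquad\qquad
\text{(b)}\quad\langle FG\rangle_\gamma\ge\theta(\gamma)\,\bar F\,\bar G,
$$

*where $\theta=1-\gamma$ for $\gamma\le3/10$ and $\theta=2/\pi$ otherwise.*

The monotonicity properties used in the proof are related to the contraction inequality of Fefferman, Jodeit and Perlman [12] and to the inequalities for elliptical distributions in [13]. We derive what we need directly.

*Proof.* Both claims are bilinear in $F$ and $G$. Each function is a positive superposition of bands $\mathbf 1_{|z|\le a}$, and can also be approximated by smooth functions of the same kind on the real line. We may therefore use either form.

Write $\mathbf n,\mathbf n'=\cos\frac\gamma2\,\mathbf d\pm\sin\frac\gamma2\,\mathbf e$, where $(\mathbf d,\mathbf e,\mathbf d\times\mathbf e)$ is a uniformly distributed orthonormal frame. The $z$ components $(x_1,x_2,x_3)$ of the frame are uniform on the unit sphere. Set $M_i=\langle x_i^2FG\rangle_\gamma$. Since $x_2=e_z$ and $M_1+M_2+M_3=\langle FG\rangle_\gamma$, claim (a) follows if $M_2\le M_1$ or $M_2\le M_3$.

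Put $(x_1,x_2)=\rho\,(\cos\frac\psi2,\sin\frac\psi2)$, so that $n_z,n_z'=\rho\cos\frac{\psi\mp\gamma}2$. At fixed $\rho$, two bands restrict $\psi$ modulo $2\pi$ to two arcs centred at $\pi\pm\gamma$. The lengths of the arcs do not depend on $\gamma$. Their overlap does not increase as their centres separate. Hence

$$
M_3\ \text{and}\ \langle FG\rangle_\gamma\ \text{do not increase with }\gamma\text{ on }[0,\pi/2].\tag{4}
$$

*Claim (a) for $\gamma\le\pi/2$.* For smooth $F,G$ define

$$
N(c_1,c_2)=\frac1{2\pi}\int_{\rho\le1}dx_1dx_2\,\sqrt{1-\rho^2}\;F(c_1x_1+c_2x_2)\,G(c_1x_1-c_2x_2).
$$

Let $(c_1,c_2)=\Lambda(\cos\frac\gamma2,\sin\frac\gamma2)$, so that $N=M_3$ at $\Lambda=1$. The operator $c_2\partial_{c_2}$ acts on $FG$ as $x_2\partial_{x_2}$. Integration by parts has no boundary term and gives $c_2\partial_{c_2}N=M_2-M_3$ at $\Lambda=1$. In polar variables,

$$
M_2-M_3=\sin^2\tfrac\gamma2\;\Lambda\partial_\Lambda N+\sin\gamma\;\partial_\gamma N .
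$$

The first term is nonpositive because $F$ and $G$ do not increase with $|z|$. The second is nonpositive by (4). Thus $M_2\le M_3$.

*Claim (a) for $\gamma\ge\pi/2$.* We have $M_1-M_2=\langle\rho^2\cos\psi\,FG\rangle_\gamma$. The two arcs are now centred at $\pm\delta$, with $\delta=\pi-\gamma\le\pi/2$. The integral of $\cos\psi$ over any arc centred in $[-\pi/2,\pi/2]$ is nonnegative.

If the two half-lengths add up to at least $2\pi-2\delta$, the arcs cover the circle. The integral over their intersection is then the sum of the integrals over the two arcs. Otherwise the intersection is empty or is a single arc centred in $[-\delta,\delta]$. In all cases the integral is nonnegative, so $M_2\le M_1$.

*Claim (b).* Take bands with $a\le a'\le1$, so that $\bar F\bar G=aa'$, and let $h=\langle FG\rangle_\gamma$.

Let $\gamma\le3/10$ and $a'\ge1/2$. Since $|n_z-n_z'|\le\gamma$,

$$
h\ge\min(a,a'-\gamma)\ge a(1-\gamma/a')\ge(1-\gamma)aa'.
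$$

The last step is equivalent to $(1-a')[(1-\gamma)a'-\gamma]\ge0$, which holds in this range.

Let $\gamma\le3/10$ and $a'\le1/2$. Write $n_z'=n_z\cos\gamma+\sqrt{1-n_z^2}\,\sin\gamma\cos\chi$ with $\chi$ uniform. Given $|n_z|\le a$, we have $|n_z'|\le a'$ whenever $n_z\cos\chi\le0$ and $|\cos\chi|\sin\gamma\le a'$. This has probability at least $\min\big(\frac12,\frac{a'}{\pi\sin\gamma}\big)\ge a'$. Hence $h\ge aa'$.

For general $\gamma$, (4) and the symmetry $\gamma\to\pi-\gamma$ show that $h$ is smallest at $\gamma=\pi/2$. There $(n_z,n_z')$ has density at least $1/2\pi$ on the unit disc. This gives $h\ge2aa'/\pi$ when $a^2+a'^2\le1$. Otherwise use

$$
h\ge a+a'-1=aa'\Big[1-\Big(\frac1a-1\Big)\Big(\frac1{a'}-1\Big)\Big].
$$

The product in the bracket is largest on the circle $a^2+a'^2=1$. There it equals $(a+a'-1)/(a+a'+1)\le3-2\sqrt2<1-2/\pi$. ∎

## 3 Results

### 3.1 Comparison with equilibrium

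Let $R_m$, $R_\varepsilon$ and $R_*$ denote $\kappa/\kappa_{\rm eq}(T)$ at $T=T_m$, $T_\varepsilon$ and $T_*$. Let $r=T_m/T_\varepsilon$, which is $m_D$ divided by the thermal screening mass at the same energy density. Then $R_\varepsilon=r^3R_m$ exactly. Let $\bar k$ be the mean momentum with weight $f(1+f)$.

Define $\mu(r)=\mu_0\equiv\pi\sqrt{2/27}$ for $r^4\le18/5$. For larger $r$ define it parametrically by

$$
r^4=\frac{2(3+4\beta)^2}{5+8\beta},\qquad \mu=\frac{\sqrt2\,\pi}5\,\frac{5+10\beta+4\beta^2}{(3+4\beta)^{3/2}},\qquad\beta\ge0.\tag{5}
$$

**Theorem 1.** *Every distribution satisfies $T_*\ge\mu_0T_m$. Now let $\lambda\to0$, with $f$ allowed to depend on $\lambda$.*

*(a) If $f$ is oblate and the share of $m_D^2$ coming from $k<m_D$ tends to zero, then $\liminf R_m\ge\mu_0$. If also $r\to r_0\in(0,\infty)$, then*

$$
\liminf R_\varepsilon\ge r_0^3\,\mu(r_0).
$$

*(b) If $\bar k/T_*$ stays bounded, then $\limsup R_*\le27/(2\pi^2)$.*

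*(c) The constants in (a) and (b) are attained. Every pair $(r_0,R)$ with $R\ge r_0^3\mu(r_0)$ is a limit of $(r,R_\varepsilon)$ for isotropic distributions satisfying the conditions of (a).*

*Proof.* Put $\widetilde W(b)=\int_0^1\theta\,w_b\,dt$. It decreases with $b$ and satisfies $\widetilde W\ge2W/\pi$. The difference $W-\widetilde W\le\int_0^1(1-\theta)\,dt/t$ is bounded. Part (b) of the Lemma, and the inequality $ff'\le(f^2+f'^2)/2$, give at any coupling

$$
\int dk\,k^2\,\widetilde W\,\bar f(1+\bar f)\ \le\ \frac\kappa{\mathcal C}\ \le\ \int dk\,k^2\,W\,\overline{f(1+f)} .\tag{6}
$$

Only the lower bound needs oblateness.

For $\Omega>0$ and $y\ge0$, completing the square gives

$$
k^2\Omega\,y(1+y)\ge(Ak-Bk^3)\,y-\frac{(A-Bk^2-k\Omega)_+^2}{4\Omega},\tag{7}
$$

where $(\cdot)_+$ is the positive part. Take $\Omega=1$, $B=0$ and $y=\bar f$, and use $\overline{f^2}\ge\bar f^{\,2}$. Integration gives $I\ge AJ-A^3/12$. At $A=2\sqrt J$ this reads $I\ge\frac43J^{3/2}$, which is $T_*\ge\mu_0T_m$.

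For $\Omega=1$, $A_0=K(1+\beta)$ and $B_0=\beta/K$, equality in (7) holds for

$$
f_\beta(k)=\frac{1-s+\beta(1-s^2)}{2s}\,\mathbf 1_{s<1},\qquad s=k/K .
$$

The moments of $f_\beta$ are

$$
J=\frac{3+4\beta}{12}K^2,\qquad E=\frac{5+8\beta}{120}K^4,\qquad I=\frac{5+10\beta+4\beta^2}{30}K^3 .\tag{8}
$$

Its values of $T_m/T_\varepsilon$ and $T_*/T_m$ are therefore the $r$ and $\mu$ of (5).

*(a)* Let $J_>$ be the part of $J$ coming from $k>m_D$. For $A,B\ge0$, (6) and (7) give at any coupling

$$
\frac\kappa{\mathcal C}\ge AJ_>-BE-\frac14\int_{m_D}^\infty dk\,\frac{(A-Bk^2-k\widetilde W)_+^2}{\widetilde W}.\tag{9}
$$

Use units with $T_m=1$, so that $J=\pi^2/6$ and $b=\lambda/12k^2$. Set $A=\ell A_0$ and $B=\ell B_0$, and divide (9) by $\ell$.

On $m_D<k<\lambda^{1/4}$ we have $\widetilde W\ge\widetilde W(1/4)$, so this range contributes $O(\ell\lambda^{1/4})$ to the rescaled integral. On $k>\lambda^{1/4}$ we have $\widetilde W/\ell\ge1/3$ for small $\lambda$. The rescaled integrand is then bounded and vanishes for $k>3A_0$. Since $\widetilde W/\ell\to1$ at each $k$, dominated convergence gives

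$$
\frac\kappa{\mathcal C\ell}\ge A_0J-B_0E-\frac14\int_0^\infty dk\,(A_0-B_0k^2-k)_+^2-o(1).
$$

Choose $K$ so that $f_\beta$ has $T_m=1$. For $\beta=0$ the energy drops out, and the right side tends to $\pi^2\mu_0/3$. If $r_0^4>18/5$, choose $\beta$ from (5) with $r=r_0$. Then $E$ tends to the value for $f_\beta$, and the right side tends to $I[f_\beta]=\pi^2\mu(r_0)/3$. Equation (3) and $R_\varepsilon=r^3R_m$ complete the proof of (a).

*(b)* We have $W\le2\ln(1+2k/m_D)$, which is concave in $k$. By (6) and Jensen's inequality, $\kappa\le2\,\mathcal C I\ln(1+2\bar k/m_D)$. Put $v=T_m/T_*\le1/\mu_0$. Since $I=\pi^2v^2T_*^3/3$ and $m_D=vT_*\sqrt{\lambda/3}$,

$$
R_*\le v^2\,\frac{\ell+2|\ln v|+O(1)}{\ell+O(1)}.
$$

The quantity $v^2|\ln v|$ is bounded, so $\limsup R_*\le\mu_0^{-2}=27/(2\pi^2)$.

*(c)* Let $f$ be isotropic, independent of $\lambda$, compactly supported and $O(1/k)$. It satisfies the conditions of (a) and (b). The upper bound in (6) is an equality, and dominated convergence gives $\kappa/(\mathcal C\ell)\to I$. Hence $R_m\to T_*/T_m$ and $R_*\to(T_m/T_*)^2$.

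Thus $f_{\beta=0}$ attains both constants, and $f_\beta$ attains the boundary for $r^4\ge18/5$. Adding a dilute shell at very large $k$ raises $E$ by any chosen amount while changing $I$ and $J$ arbitrarily little. This gives the rest of the boundary. Adding a sufficiently thin, highly occupied shell raises $I$ by any chosen amount while changing $J$ and $E$ arbitrarily little. This gives the region above the boundary. A diagonal sequence completes the proof. ∎

The large deviations found in [2] for the $m_D$ and $T_*$ matchings lie in exactly the directions that Theorem 1 leaves open. For the energy density matching, the theorem gives criteria in terms of the screening mass alone. Under the conditions of (a), $r_0\ge0.94$ guarantees $R_\varepsilon>0.7$ in the limit, whereas $R_\varepsilon\le1.3$ is impossible for $r_0>1.15$.

The 30% window also fails for the initial conditions of [1,2] at small enough coupling. These have the form $f=\phi(\mathbf k)/\lambda$ with $\phi$ fixed. Then $m_D$ does not depend on $\lambda$, and (1) tends to a positive constant, while $T_\varepsilon\propto\lambda^{-1/4}$. By (3), at the initial time

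$$
R_\varepsilon\simeq{\rm const}\times\frac{\lambda^{-5/4}}{\ln(1/\lambda)}\to\infty .\tag{10}
$$

### 3.2 Transverse and longitudinal coefficients

The next result holds at every coupling and makes no logarithmic approximation.

**Theorem 2.** *(a) Let $f$ be oblate, and let $f_{\max}(k)$ be its supremum on the shell of radius $k$. The contributions of each shell satisfy*

$$
\frac{d\kappa_z}{dk}\le2\,\frac{1-\eta}{1+\eta}\,\frac{d\kappa_T}{dk},\qquad\eta=\frac{\min\{\bar t(b),1/3\}}{1+f_{\max}(k)} .\tag{11}
$$

*Moreover $\kappa_z<2\kappa_T$, and the constant 2 cannot be lowered at any $\lambda$.*

*(b) Every axially symmetric $f$ satisfies*

$$
\kappa_z\le2\kappa_T+\alpha_sC_H\,m_D^2\,T_* .\tag{12}
$$

*Proof. (a)* Given $\mathbf n$, we have $\mathbf e=\sqrt t\,\mathbf n+\sqrt{1-t}\,\mathbf n_\perp$, with $\mathbf n_\perp$ a uniformly distributed unit vector orthogonal to $\mathbf n$. The conditional mean of $e_z^2$ is therefore

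$$
t\,n_z^2+\tfrac12(1-t)(1-n_z^2).\tag{13}
$$

For oblate $f$, the mean of $n_z^2$ with weight $f$ lies in $[0,1/3]$. Since (13) is linear in $n_z^2$, the $zz$ component is at most a fraction $\max\{(1-\bar t)/2,\,1/3\}<1/2$ of the trace of the term in (1) linear in $f$.

By part (a) of the Lemma, the corresponding fraction for the Bose term is at most $1/2$. This proves $\kappa_z<2\kappa_T$. The trace of the Bose term is at most $f_{\max}$ times that of the linear term. The total fraction is thus at most $(1-\eta)/2$, which is (11).

For optimality, take $f=\epsilon\,\mathbf 1_{Q<k<2Q}\,\mathbf 1_{|n_z|<a}$. As $\epsilon\to0$ the Bose term becomes negligible, $m_D\to0$ and $\bar t\to0$. Letting $a\to0$ in (13) then gives $\kappa_z/\kappa_T\to2$.

*(b)* Fix $z=n_z$ and $z'=n_z'$, and let $[\cdot]$ denote the average over the relative azimuth $\chi$. Put $s=|z-z'|$ and

$$
u=1-\cos\gamma=1-zz'-\sqrt{(1-z^2)(1-z'^2)}\,\cos\chi .
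$$

Then $e_z^2=s^2/2u$ and $w_b=u(2-2u+u^2)/(u+2b)^2$. The elementary azimuthal integrals are

$$
\Big[\frac1{u+2b}\Big]=\frac1S,\qquad\Big[\frac1{(u+2b)^2}\Big]=\frac{1+2b-zz'}{S^3},\qquad S^2=s^2+4b(1+b-zz').\tag{14}
$$

Now

$$
w_b\,(2e_z^2-1)=\Phi(u)\,H(u),\qquad\Phi=\frac{(2-2u+u^2)(s^2-u)}{u^2},\qquad H=\frac{u^2}{(u+2b)^2}.
$$

For $s=0$ this is nonpositive. For $s>0$, $\Phi$ changes sign once, from positive to negative, at $u=s^2$, and $H$ is increasing. Hence $[\Phi H]\le H(s^2)\,[\Phi]$, with $0\le H\le1$. Using (14) at $b=0$ and $[u]=1-zz'$,

$$
[\Phi]=(1-s)^2-zz'\,\frac{2-s}s .
$$

Since $-zz'\le s^2/4$ and $s\le2$, we get $[\Phi]\le1-\frac34s(2-s)\le1$. Therefore

$$
\kappa_z-2\kappa_T=3\mathcal C\!\int\! dk\,k^2\!\int\!\frac{dz\,dz'}4\,f(1+f')\,[\Phi H]\le3\mathcal C\!\int\! dk\,k^2\bar f(1+\bar f)\le3\mathcal CI .
$$

Finally, $3\mathcal CI=\alpha_sC_Hm_D^2T_*$. ∎

Inequality (12) applies at all times to every axially symmetric solution of the Boltzmann equation, whatever its collision terms. Its last term lacks the Coulomb logarithm in the familiar estimate $\kappa\simeq\frac13\alpha_sC_Hm_D^2T_*\ln(1/b)$ [2,14]. Some such term is necessary: two narrow, highly occupied beams along $\pm z$ make $\kappa_z/\kappa_T$ arbitrarily large through Bose-enhanced backscattering.

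For dilute shells with $\bar t\le1/3$, (13) shows that (11) is sharp at each value of the screening mass. By (2), the largest ratios are $1.28$, $1.45$ and $1.71$ at $k/m_D=5$, $10$ and $100$. This is comparable to the anisotropies of 10–40% reported in [1].

Theorem 2 also gives a floor for phenomenological parametrizations. The fit $\kappa_T/\kappa_z=1+0.093\ln(1-e^{-1.33\,\tau/\tau_{\rm BMSS}})$ of [6], with $\tau_{\rm BMSS}=\alpha_s^{-13/5}/Q_s$, crosses $1/2$ at $\tau\approx0.0035\,\tau_{\rm BMSS}$. It cannot describe an oblate plasma at earlier times.

### 3.3 Inversion of the hierarchy

Let $P_2$ be the second Legendre polynomial of $n_z$, and let $\nabla$ be the gradient on the unit sphere.

**Proposition 3.** *For any $f$ with a square-integrable angular gradient,*

$$
\kappa_z-\kappa_T=\frac{3\mathcal C}2\int dk\,k^2\Big\{-W(1-3\bar t)\,\overline{P_2\,f(1+f)}+\Delta\Big\},\qquad|\Delta|\le\frac43\,\overline{|\nabla f|^2}.\tag{15}
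$$

*Proof.* The combination $\kappa_z-\kappa_T$ carries the weight $(3e_z^2-1)/2$ in (1). By the symmetry between $\mathbf n$ and $\mathbf n'$, we may replace $f(1+f')$ with $f(1+f)-\frac12(f-f')^2$. By (13), the conditional mean of $3e_z^2-1$ is $-(1-3t)P_2$, which gives the first term.

The remainder obeys $|\Delta|\le\int dt\,w_b\langle(f-f')^2\rangle_\gamma$. Expand $f$ in spherical harmonics and use $1-P_l(\cos\gamma)\le l(l+1)t$. This gives $\langle(f-f')^2\rangle_\gamma\le2t\,\overline{|\nabla f|^2}$, and $W\bar t\le2/3$ finishes the proof. ∎

On an anisotropic oblate shell, $\overline{P_2f(1+f)}<0$. Equation (15) then has two consequences.

First, high occupancy alone does not make $\kappa_T$ dominate. Fix a smooth, rapidly decaying, anisotropic oblate $f$, with arbitrarily large occupancy. As $\lambda\to0$, the first term of (15) grows like $\ell$ while the second stays bounded. Hence $\kappa_z>\kappa_T$ at small enough coupling.

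Second, low occupancy alone does not make $\kappa_z$ dominate. In the dilute limit $\Delta$ is negligible, and each shell contributes with the sign of $1-3\bar t$. The function $\bar t(b)$ is strictly increasing, because $w_{b'}/w_b$ increases with $t$ when $b'>b$. By (2) it equals $1/3$ at $b\approx0.0504$. A dilute oblate shell therefore favours $\kappa_z$ precisely when

$$
k>k_c\approx2.23\,m_D .\tag{16}
$$

The strongly squeezed, overoccupied case can also be solved. Take

$$
f=F(k)\,e^{-k_z^2/2\sigma^2},
$$

with $F$ continuous and supported on a compact set of momenta $k>0$. In the classical limit, $\lambda\to0$ at fixed $\lambda F$, only the Bose term survives.

**Proposition 4.** *In the classical limit, let $\sigma/k\to0$ with $x=m_D^2/8\sigma^2$ fixed. Then*

$$
\frac{\kappa_z}{\kappa_T}\to2\left[1-2x\left(\frac{K_1(x)}{K_0(x)}-1\right)\right],\tag{17}
$$

*where $K_0$ and $K_1$ are modified Bessel functions. The right side decreases strictly from 2 to 0 as $x$ grows. It equals 1 at $x\approx0.0332$, that is, at $\sigma\approx1.94\,m_D$.*

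*Proof.* In this limit $z$, $z'$ and $\sqrt b$ are all of order $\sigma/k$. Replacing $2-2u+u^2$ by 2 changes $w_b$ by at most 2, which is negligible against the leading terms of order $k/\sigma$. With $q_z=k(z-z')$, (14) gives

$$
[w_be_z^2]\simeq\frac{k\,q_z^2}{(q_z^2+m_D^2)^{3/2}},\qquad[w_b(1-e_z^2)]\simeq\frac k{(q_z^2+m_D^2)^{1/2}} .
$$

The autocorrelation of the Gaussian is proportional to $e^{-q_z^2/4\sigma^2}$, and the factor $\int dk\,kF^2$ cancels in the ratio. Substituting $q_z=m_D\sinh\zeta$,

$$
\frac{\kappa_z}{\kappa_T}\to2\,\frac{\int d\zeta\,\tanh^2\!\zeta\;e^{-2x\sinh^2\zeta}}{\int d\zeta\;e^{-2x\sinh^2\zeta}} .
$$

The denominator is $e^xK_0(x)$. Integration by parts gives

$$
\int d\zeta\,{\rm sech}^2\zeta\;e^{-2x\sinh^2\zeta}=4x\int d\zeta\,\sinh^2\!\zeta\;e^{-2x\sinh^2\zeta}=2xe^x(K_1-K_0),
$$

which proves (17). The derivative of the ratio with respect to $x$ is $-4$ times the covariance of $\tanh^2\zeta$ and $\sinh^2\zeta$, so it is negative. The limiting values follow from the integral form, and the crossing point from the small-$x$ series of $K_0$ and $K_1$. ∎

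Thus $\kappa_T/\kappa_z$ has no upper bound among oblate distributions, in contrast to its lower bound of $1/2$.

To apply (17) to the evolution we must assume the scaling form of the first bottom-up stage. There the hard gluons have a Gaussian longitudinal profile [15], with $\sigma\propto\tau^{-1/3}$ and $m_D\propto\tau^{-1/2}$ up to logarithms [4,16]. Under this assumption $x$ decreases with time. At asymptotically weak coupling, the hard-gluon contribution then inverts while the system is still strongly overoccupied, and $\kappa_T/\kappa_z$ moves slowly towards $1/2$. This is consistent with [2,3], where the inversion occurs near $f\sim1/\lambda$.

## 4 Conclusions

There are two main conclusions. The first concerns the magnitude of $\kappa$. At weak coupling the $m_D$ and $T_*$ matchings obey the optimal one-sided bounds $0.855$ and $1.37$, and the energy density matching fills exactly the region $R_\varepsilon\ge r^3\mu(r)$. The 30% agreement of [1] is a property of the couplings and distributions simulated there.

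The second concerns the anisotropy. The factor of two seen in simulations is a strict and optimal bound on $\kappa_z/\kappa_T$ for all oblate distributions, at every coupling. Which direction dominates is set by $k/m_D$ in a dilute plasma and by $\sigma/m_D$ in a thin overoccupied one.

All results refer to formula (1), and so leave out plasma instabilities, light quarks and the motion of the heavy quark. The constants in Theorem 1(a,b) are weak-coupling limits, and at finite coupling one should use (6) and (9). We have not proved that the full collision operator preserves oblateness. That condition can be checked on any numerical solution, and (12), (15) and Theorem 1(b) do not require it.
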